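\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Conjugate and cut loci from the round sphere to the Grusin model:
An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The purpose of this note is to give a short proof of the theorem of
Bonnard and Sugny on the conjugate and cut loci of the metrics joining the
round sphere to the Grusin model. The cut locus is obtained from the
Cauchy--Schwarz inequality, and the conjugate locus from an equation with
separated variables. The proof also gives the type of every cusp, which
reveals one exceptional case.
\end{abstract}

\noindent\textbf{Keywords.} Conjugate and cut loci, almost Riemannian
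metrics, quantum control\\

\noindent\textbf{AMS classification.} 49K15, 53C22

\section{Introduction}
A two-level quantum system driven by a resonant field $u$, $|u|\leq 1$, and
coupled to its environment is modelled by the Lindblad equation
\[
\dot x=-\Gamma x+u_2z,\quad \dot y=-\Gamma y-u_1z,\quad
\dot z=\gamma_--\gamma_+z+u_1y-u_2x .
\]
When $\gamma_-=0$ and $\gamma_+=\Gamma$, the control acts only on the
direction of the state. Steering this direction in minimum time is the
geodesic problem for the \emph{Grusin metric}, which is the member
$\lambda=1$ of the family
\begin{equation}\label{metric}
g_\lambda=d\phi^2+G_\lambda\,d\theta^2,\qquad
\frac1{G_\lambda}=\frac1{\sin^2\phi}-\lambda,\qquad 0\leq\lambda\leq1 .
\end{equation}
Bonnard and Sugny base their study of the dissipative problem on a
description of the conjugate and cut loci of this family
\cite[Theorem 2]{BS}: the cut locus is an arc of the antipodal parallel and
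the conjugate locus is an astroid, with degenerations for the round sphere
and for the equatorial points of the Grusin model. This is the result
proved here.

The known proof goes through the \emph{first return mapping} to the equator.
In \cite{BS}, this mapping is computed by quadratures and found to be
decreasing and convex. The conclusion is then drawn from the structure
theorems of Bonnard, Caillau, Sinclair and Tanaka \cite{BCST}. The same
method is used in \cite{BCJ} and is extended to metrics singular at the
equator in \cite{BC}. In \cite{TASY}, monotonicity is obtained for
$\lambda<1$ without computing the mapping, but the cut locus is still
deduced from \cite{BCST}. These works cover large classes of metrics. For
the family (\ref{metric}), we show that neither the quadratures nor the
structure theorems are needed. Our argument has two parts, and each treats
$\lambda<1$ and $\lambda=1$ together.

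The first is to observe the sphere from a rotating frame, in which a given
extremal is a great circle. In the same frame, a shorter competitor would
beat this great circle for the round metric, which is impossible up to the
antipodal point. The use of a rotating frame goes back to Katok
\cite{Katok}, see also \cite{FM}, and the splitting of the Hamiltonian which
allows it is noted in \cite{BS}. The inequality we use expresses the fact
that $g_0$ is a Cheeger deformation \cite{Cheeger} of $g_\lambda$.

The second is a choice of variables which separates the equation of
conjugate points. It provides one analytic parameter on each half of the
conjugate locus, along which the latitude is monotone. The cusps are read
from two explicit derivatives. In doing so, we find that the statement of
\cite{BS} needs a small correction if ``diffeomorphic to an astroid'' is
taken literally: for $\lambda=1$ and initial points on two particular
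parallels, there are still exactly four cusps, but one of them is not
semicubical.

The note is organized as follows. Section \ref{sec2} contains the
definitions and the form of the extremals. Cut points are determined in
section \ref{sec3} and conjugate points in section \ref{sec4}. The theorem
is stated in section \ref{sec5}.

\section{Geometric framework}\label{sec2}
\subsection{Definitions}
On the unit sphere of $\mathbb{R}^3$, $\theta$ is the longitude,
$z=\cos\phi$, and $R_\tau$ is the rotation of angle $\tau$ around the
$z$-axis. The metric $g_\lambda$ is Riemannian, except on the equator when
$\lambda=1$. There, the admissible velocities are those with $\dot\theta=0$,
and their norm is $|\dot\phi|$. With $|p|$ the round norm of a covector, the
Hamiltonian is
\begin{equation}\label{ham}
H_\lambda=\tfrac12\big(p_\phi^2+p_\theta^2/G_\lambda\big)
=\tfrac12|p|^2-\tfrac\lambda2\,p_\theta^2 .
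\end{equation}

\begin{definition}
The \emph{extremals} are the projections of the trajectories of $H_\lambda$
on the level $H_\lambda=1/2$. Along an extremal starting from $q_0$, the
\emph{cut point} is the last point up to which it minimizes the length. A
point $q(t)$, $t>0$, is \emph{conjugate} if the exponential mapping
$(p(0),t)\mapsto q(t)$ is singular there. The cut points form the \emph{cut
locus} $Cut(q_0)$ and the first conjugate points form the \emph{conjugate
locus} $C(q_0)$.
\end{definition}

\noindent Abnormal trajectories play no role: they occur only for
$\lambda=1$ and stay in the equator, so they are constant.

\begin{definition}
Let $n\geq3$ be odd. An analytic curve $(X(\sigma),Y(\sigma))$ has a
\emph{cusp of type $(2,n)$} at $\sigma=0$ if, in suitable local coordinates,
$X$ and $Y$ vanish to the exact orders $2$ and $n$. The cusp is
\emph{ordinary} if $n=3$.
\end{definition}

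\noindent As usual, a diffeomorphism between two subsets of surfaces is a
bijection which, like its inverse, extends locally to smooth mappings. We
recall a standard fact.

\begin{lemma}\label{astroid}
A simple closed curve which is smooth and regular apart from four cusps is
diffeomorphic to the astroid $|X|^{2/3}+|Y|^{2/3}=1$ if and only if the four
cusps are ordinary.
\end{lemma}
\begin{proof}
At a cusp, we may change the parameter and the sign of $X$ so that
$X=\sigma^2$ and $Y=f(\sigma^2)+\sigma^nk(\sigma^2)$, $k(0)\neq0$. Replacing
$Y$ by $(Y-f(X))/k(X)$ gives the normal form $(\sigma^2,\sigma^n)$. If all
cusps are ordinary, we match them with those of the astroid by these normal
forms, respecting the direction of travel, and extend the matching along the
four regular arcs. Conversely, a diffeomorphism is locally bi-Lipschitz and
preserves the order of contact $n/2$ of the two branches of a cusp.
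\end{proof}

\subsection{Extremals as rotating great circles}
Until section \ref{sec5}, we assume that $0<\lambda\leq1$ and that $q_0$ is
not a pole. Up to a rotation, $q_0=(a,0,b)$ with $a=\sin\phi_0>0$ and
$b=\cos\phi_0$. We set
\[
v=(-b\sin\alpha,\cos\alpha,a\sin\alpha),\qquad
c=a\cos\alpha,\qquad w=a\sin\alpha ,
\]
so that $\gamma(s,\alpha)=q_0\cos s+v\sin s$ describes the great circles
through $q_0$. Identifying vectors and covectors by the round metric, we
write $p(0)=|p|v$. Then $p_\theta=|p|c$, and $H_\lambda=1/2$ reads
$|p|^2(1-\lambda c^2)=1$.

The two terms on the right of (\ref{ham}) commute. The first generates the
round geodesic flow and the second a rotation with angular velocity
$-\lambda p_\theta$. Hence $|p|$ is constant and, with the parameter
$s=|p|t$, the extremals and their lengths are
\begin{equation}\label{exp}
E(s,\alpha)=R_{-\lambda cs}\,\gamma(s,\alpha),\qquad
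t=s\sqrt{1-\lambda c^2}.
\end{equation}
Every $\alpha$ occurs, except that $w=0$ is excluded when $\lambda=1$ and
$b=0$. Denoting partial derivatives by subscripts, we have
\begin{equation}\label{coord}
z=b\cos s+w\sin s,\qquad \theta_s=c/G_\lambda,\qquad
E(\pi,\alpha)=R_{-\lambda c\pi}(-q_0).
\end{equation}

\section{Global optimality}\label{sec3}
\begin{proposition}\label{cut}
Every extremal has its cut point at $s=\pi$.
\end{proposition}
\begin{proof}
Fix $s\leq\pi$ and set $\tau=\lambda cs$. Let $q(r)$, $r\in[0,1]$, be any
curve from $q_0$ to $E(s,\alpha)$ with constant $g_\lambda$-speed $\ell$.
Since $1/G_\lambda+\lambda=1/\sin^2\phi$, the Cauchy--Schwarz inequality
gives
\[
\dot\phi^2+\sin^2\phi\,(\dot\theta+\tau)^2
\leq\dot\phi^2+G_\lambda\dot\theta^2+\tau^2/\lambda
=\ell^2+\lambda c^2s^2 .
\]
The left-hand side is the squared round speed of $r\mapsto R_{r\tau}q(r)$.
The bound on this speed is obvious at the poles, and on the singular equator
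where $\dot\theta=0$. The rotated curve joins $q_0$ to $\gamma(s,\alpha)$,
which is at round distance $s$. Therefore $\ell^2\geq s^2(1-\lambda c^2)$,
and by (\ref{exp}) the extremal is minimizing.

Consider now an extremal arc going beyond $s=\pi$, and assume that it is not
contained in the equator. A sub-arc of a minimizer is a minimizer, so we may
remove a short initial piece and suppose that $b=z(0)$ and $w=z_s(0)$ are
non-zero. By (\ref{coord}), the extremals $\alpha$ and $-\alpha$ meet at
$s=\pi$, outside the equator, with equal lengths and opposite non-zero
values of $z_s$. Replacing the first by the second on $[0,\pi]$ creates a
corner at a Riemannian point, and cutting the corner shortens the curve.

If the arc lies in the equator, then $\lambda<1$ and $dc/d\alpha=-w=0$. By
(\ref{coord}), $s=\pi$ is conjugate, and by Jacobi's theorem a Riemannian
geodesic does not minimize beyond a conjugate point.
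\end{proof}

\section{Analysis of the conjugate points}\label{sec4}
\subsection{Separation of variables}
We introduce
\[
A=\frac1\lambda-a^2,\qquad \xi=ws,\qquad
h(s)=\frac{s\cot s-1}{s^2}=\sum_{n\geq1}\frac{2}{s^2-n^2\pi^2},
\]
where the last equality is Euler's expansion of the cotangent. Observe that
$A\geq b^2$, with equality exactly when $\lambda=1$. Thus $A>0$ unless
$g_\lambda$ is singular at $q_0$. The series shows that $h<-1/3$ on
$]0,\pi[$ and that $h$ maps $]\pi,2\pi[$ onto $\mathbb{R}$ with $h'<0$. Its
zero in this interval is $s_1\simeq4.4934$, the first positive root of
$\tan s=s$. Moreover, $\cot'=-1-\cot^2$ gives
\begin{equation}\label{riccati}
D:=-sh'=1+3h+s^2h^2 .
\end{equation}

The round area form $d\theta\wedge dz$ is pulled back by $\gamma$ to
$\sin s\,ds\wedge d\alpha$. Passing from $\gamma$ to $E$ subtracts
$\lambda cs$ from $\theta$, so its pull-back by $E$ is
\[
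\sin s\,ds\wedge d\alpha
-\lambda(c\,ds-\xi\,d\alpha)\wedge(z_s\,ds+c\sin s\,d\alpha)
=\lambda J\,ds\wedge d\alpha,
\]
where, using $c^2=a^2-w^2$ and $z_s=w\cos s-b\sin s$,
\begin{equation}\label{jac}
J=(A+w^2)\sin s-\xi z_s=\big(A+b\xi-\xi^2h(s)\big)\sin s .
\end{equation}
By continuity, this also holds when $E(s,\alpha)$ is a pole. The conjugate
points are therefore given by $J=0$.

\subsection{The case of a Riemannian initial point}
Assume $A>0$. For $\xi\neq0$, we define $S(\xi)\in\,]\pi,2\pi[$ by
\begin{equation}\label{sep}
h(S)=\frac{A}{\xi^2}+\frac{b}{\xi},
\end{equation}
and we set $S(0)=\pi$. Near $\xi=0$, the equation reads
$1/h(S)=\xi^2/(A+b\xi)$, and $1/h$ has a simple zero at $\pi$. Hence $S$ is
analytic on $\mathbb{R}$ and $S-\pi$ has a double zero at $0$. We need the
following two sign properties.

\begin{lemma}\label{signs}
Let $W=\xi/S$ and $N=1+ASS'/\xi$, which are analytic on $\mathbb{R}$. Then
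$N>0$. Also $W'>0$, except for a double zero at $\xi=-b$ when $\lambda=1$.
\end{lemma}
\begin{proof}
We have $W'(0)=1/\pi$ and $N(0)=1+A\pi S''(0)>0$. For $\xi\neq0$, put
$s=S(\xi)$ and $P=A/\xi^2$. Differentiating (\ref{sep}) gives
$\xi S'/s=(P+h)/D$, with $D>0$. From (\ref{riccati}) and (\ref{sep}), we get
\begin{align*}
DN&=D+s^2P(P+h)
=s^2\big(P+\tfrac12h\big)^2+\big(1+\tfrac32h\big)^2+\tfrac34(s^2-3)h^2,\\
sDW'&=D-P-h=s^2h^2+\frac{(\xi+b)^2+(A-b^2)}{\xi^2}.
\end{align*}
The first expression is positive because $s^2>3$. The second is positive if
$\lambda<1$. If $\lambda=1$, then $h=b(\xi+b)/\xi^2$ and it is the product
of $(\xi+b)^2$ by a positive function.
\end{proof}

\noindent Since $S$ is bounded, $W$ is an increasing homeomorphism of
$\mathbb{R}$. We denote $\xi_\pm=W^{-1}(\pm a)$.

\begin{proposition}\label{param}
The first conjugate points are given by
\[
s=S(\xi),\qquad w=W(\xi),\qquad c=\pm\sqrt{a^2-w^2},\qquad
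\xi_-\leq\xi\leq\xi_+ .
\]
None of them is a pole, and for $\xi_-<\xi<\xi_+$,
\begin{equation}\label{der}
\frac{dz}{d\xi}=\frac{\sin s}{s}\,N,\qquad
\frac{d\theta}{d\xi}=\frac{cw}{(A+w^2)\,G_\lambda}\,N .
\end{equation}
\end{proposition}
\begin{proof}
For $0<s<\pi$, we have $J/\sin s\geq A+b\xi+\xi^2/3>0$ because $b^2<4A/3$.
At $s=\pi$, $J=\pi w^2$, which settles the case $w=0$. If $w\neq0$ and
$\pi<s<2\pi$, then $J=0$ means $s=S(\xi)$ with $\xi=ws$. This has exactly
one solution, given by $\xi=W^{-1}(w)$.

For $\xi=0$, the conjugate point has $z=-b$. For $\xi\neq0$, (\ref{jac})
gives
\begin{equation}\label{zs}
z_s=(A+w^2)\sin s/\xi\neq0 .
\end{equation}
In neither case is it a pole. Differentiating $z=b\cos s+\xi\sin s/s$ and
using $(\sin s/s)'=h\sin s$, we find
$dz/d\xi=\sin s/s+(\xi h-b)S'\sin s$. As $\xi h-b=A/\xi$, this is the first
formula. Finally, $dE$ has rank at most one at a conjugate point, so that
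$z_s\,d\theta/d\xi=\theta_s\,dz/d\xi$. The second formula follows from
(\ref{coord}) and (\ref{zs}), and by continuity at $\xi=0$.
\end{proof}

\noindent The shape of the locus can now be read from (\ref{der}).

\begin{proposition}\label{shape}
If $A>0$, then $C(q_0)$ is a simple closed curve, symmetric with respect to
the meridian $\theta=\pi$. It is regular apart from four cusps: the points
$z=-b$, $\theta=\pi\pm\lambda a\pi$, and two points of this meridian. All
are ordinary, unless $\lambda=1$ and $|b|=as_1$, in which case exactly one
is not, and it has type $(2,9)$.
\end{proposition}
\begin{proof}
Changing $c$ into $-c$ reflects the extremal in the plane $y=0$, so we
consider the half $c\geq0$. There, the second coordinate $\cos\alpha\sin s$
of $\gamma$ is non-positive. The longitude of $\gamma$ thus has a continuous
value in $[\pi,2\pi]$, from which we subtract $\lambda cs$ to get $\theta$.
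At $\xi=0$, $\theta=\pi-\lambda a\pi>0$. At $\xi_\pm$, we have $c=0$ and the
first coordinate of $\gamma$ is $wz_s/a$, which is negative by (\ref{zs}),
so $\theta=\pi$.

By (\ref{der}), $dz/d\xi<0$ for $\xi\neq0$, so this half is a simple arc,
regular for $\xi\neq0,\xi_\pm$. In particular, $1/G_\lambda$ vanishes at
most once on it. Hence $\theta$ strictly decreases on $[\xi_-,0]$ and
strictly increases on $[0,\xi_+]$. The arc lies in $0<\theta<\pi$, apart
from its ends, and forms a simple closed curve with its mirror image.

It remains to count orders of vanishing in (\ref{der}). At $\xi=0$,
$1/G_\lambda=\lambda A/a^2\neq0$, while $w$ and $\sin s$ have orders $1$ and
$2$. This is an ordinary cusp.

At an end, put $\xi=\xi_\pm\mp\sigma^2$, with $\sigma$ of the sign of $c$,
to describe both halves. Then $z-z(\xi_\pm)$ has order $2$ in $\sigma$. The
factor $1/G_\lambda$ vanishes only if $\lambda=1$ and $z=0$. For
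$\lambda=1$, the relations $s\cot s=1+s^2h$ and $h=b(\xi+b)/\xi^2$ give
\[
z=\frac{\sin s}{s}\Big(1+\frac{b^2s^2}{\xi^2}\Big)(\xi+b).
\]
By lemma \ref{signs}, there are two cases.
\begin{itemize}
\item If $\lambda<1$ or $\xi_\pm\neq-b$, then $W'$ and $1/G_\lambda$ do not
vanish. As $c^2=a^2-W^2$, $c$ is analytic of order $1$ in $\sigma$. Hence
$d\theta/d\sigma$ has order $2$ and the cusp is ordinary.
\item If $\lambda=1$ and $\xi_\pm=-b$, then $c$ is analytic of order $3$ and
$1/G_1=z^2/(1-z^2)$ has order $4$. Hence $d\theta/d\sigma$ has order
$1+3+4$ and the cusp has type $(2,9)$.
\end{itemize}
For $\lambda=1$, $S(-b)=s_1$ and $W(-b)=-b/s_1$. The second case therefore
occurs exactly when $|b|=as_1$, and at one end only.
\end{proof}

\subsection{The case of a singular initial point}
\begin{proposition}\label{sing}
Let $\lambda=1$ and $b=0$. Then $C(q_0)$ consists of two simple open arcs,
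one in each open hemisphere. Each is regular apart from one ordinary cusp on
the meridian $\theta=\pi$, and tends to $q_0$ at both ends. Near $q_0$, the
locus is the union of two analytic folds
$\theta=\pm\frac{s_1}{2}z^2+O(z^4)$, with their common vertex $q_0$ removed.
\end{proposition}
\begin{proof}
Here $a=1$, $w\neq0$ and $J=w^2(\sin s-s\cos s)$, so the first conjugate
point is always at $s=s_1$. Since $\gamma=(\cos s_1,c\sin s_1,w\sin s_1)$
and $\cos s_1<0$, the locus is
\[
z=\pm\sqrt{1-c^2}\,\sin s_1,\qquad
\theta=\pi+\arctan(cs_1)-cs_1,\qquad -1<c<1 .
\]
We have $d\theta/dc=-c^2s_1^3/(1+c^2s_1^2)$ and $\arctan s_1=s_1-\pi$. Thus
$\theta$ decreases from $2\pi$ to $0$, and the only singularity of each arc
is an ordinary cusp at $c=0$. Near $c=\pm1$, we substitute
$c=\pm(1-z^2/\sin^2s_1)^{1/2}$ and use $\sin^2s_1=s_1^2/(1+s_1^2)$ to get
the expansion of $\theta$ modulo $2\pi$.
\end{proof}

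\section{Conjugate and cut loci}\label{sec5}
Collecting the previous results, we obtain:

\begin{theorem}\label{main}
Let $q_0$ be the point $\phi=\phi_0$, $\theta=0$ of the sphere endowed with
$g_\lambda$, and let $s_1$ be the first positive root of $\tan s=s$.
\begin{enumerate}
\item If $\lambda=0$, both $Cut(q_0)$ and $C(q_0)$ are the antipodal point.
\item If $0<\lambda<1$ and $q_0$ is not a pole, then
\[
Cut(q_0)=\{\phi=\pi-\phi_0,\ |\theta-\pi|\leq\lambda\pi\sin\phi_0\}
\]
and $C(q_0)$ is diffeomorphic to the standard astroid. Its four cusps are
the ends of $Cut(q_0)$ and two points of the opposite meridian. The two loci
are symmetric with respect to this meridian.
\item If $\lambda=1$ and $q_0$ is neither a pole nor on the equator, the
same conclusions hold, with one exception. For $|\cot\phi_0|=s_1$, one of
the four cusps has type $(2,9)$, and $C(q_0)$ is homeomorphic but not
diffeomorphic to the astroid.
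\item If $\lambda=1$ and $q_0$ is on the equator, then $Cut(q_0)$ is the
equator with $q_0$ removed. The locus $C(q_0)$ keeps two ordinary cusps on
the opposite meridian. In place of the two equatorial cusps, it has two
folds tangent to the meridian at $q_0$, the point $q_0$ being removed.
\end{enumerate}
\end{theorem}
\begin{proof}
The round case is classical. For $\lambda>0$, proposition \ref{cut} and
(\ref{coord}) show that the cut points are $z=-b$,
$\theta=\pi-\lambda c\pi$, where $c$ ranges over $[-a,a]$ in cases 2 and 3
and over $]-1,1[$ in case 4. The conjugate locus is given by proposition
\ref{shape} and lemma \ref{astroid} in cases 2 and 3, and by proposition
\ref{sing} in case 4.
\end{proof}

\noindent\textbf{Geometric interpretation}:\\
The great circles from $q_0$ focus at $-q_0$. The deformation turns each of
them by an angle proportional to its angular momentum $c$, and so spreads
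the focus along a parallel: this is the cut locus. For an equatorial point,
its ends $\theta=\pm(1-\lambda)\pi$ are cusps of the conjugate locus, and
they reach $q_0$ when $\lambda=1$.

The exceptional case is the one where a cusp falls on the singular equator.
Its position can be checked directly. For $\lambda=1$, the Jacobi field
along the meridian $\phi=\phi_0+t$ is proportional to
$(\cot\phi_0-\cot(\phi_0+t)-t)\,\partial/\partial\theta$. It vanishes at
$\phi_0+t=3\pi/2$ precisely when $t=\cot\phi_0=\tan t$.

\end{document}
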